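\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{main-theorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ff}{\mathbb{F}}
\newcommand{\qq}{\mathbb{Q}}
\newcommand{\zz}{\mathbb{Z}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ord}{ord}

\keywords{monoid algebra, atomicity, Puiseux monoid, dyadic rationals, maximal common divisors}
\subjclass[2020]{Primary: 13F15, 13A05, 20M25; Secondary: 13G05}

\begin{document}

\title[Atomicity does not ascend to monoid algebras]{A short proof that atomicity does not ascend to monoid algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

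\begin{abstract}
A cancellative commutative monoid is called atomic when it is generated by its units and irreducibles, and an integral domain is called atomic when its nonzero elements form an atomic monoid. Gilmer asked whether atomicity passes from a torsion-free monoid $M$ and an integral domain $R$ to the monoid algebra $R[M]$. Gotti and Rabinovitz showed that a single atomic monoid of rank one can give a negative answer for all $R$ at once. We give a short and elementary proof of their theorem. We show that the additive monoid $M$ generated by the numbers $2^{-n} \pm 3^{-n}$ with $n \ge 2$ is atomic and that, for every integral domain $R$, the binomial $X^{1/2}-1$ is not a product of irreducibles in $R[M]$. In contrast with the original example, every nonempty finite subset of this monoid has a maximal common divisor.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

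A cancellative commutative monoid is called atomic when each of its nonunits can be factored into finitely many irreducibles. The same term applies to an integral domain through its monoid of nonzero elements. If $R$ is an integral domain and $M$ is a torsion-free monoid, then the finite sums $\sum r_q X^q$ with $r_q \in R$ and $q \in M$ form an integral domain, the monoid algebra $R[M]$. The following question goes back to Gilmer \cite[page~189]{rG84}.

\begin{question} \label{quest:Gilmer}
Must $R[M]$ be atomic whenever the integral domain $R$ and the torsion-free monoid $M$ are atomic?
\end{question}

Roitman \cite{mR93} showed that the answer is negative already for polynomial rings. Coykendall and Gotti then showed that it remains negative when $R$ is a field. They found an atomic monoid of infinite rank none of whose monoid algebras over integral domains is atomic \cite[Theorem~3.2]{CG19}, and an atomic monoid of rank one whose algebra over $\ff_2$ is not atomic \cite[Theorem~5.4]{CG19}. Gotti and Rabinovitz~\cite{GR23} obtained both features in one example.

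\begin{main-theorem}[Gotti--Rabinovitz]
There is an atomic torsion-free monoid $M$ of rank one such that, for every integral domain $R$, the monoid algebra $R[M]$ fails to be atomic.
\end{main-theorem}

Their proof starts from a non-atomic monoid in which two elements $b$ and $c$ have no maximal common divisor. They enlarge it to an atomic monoid by a general procedure called lifting, placing the new atoms in prescribed small intervals, and they exclude the possible factorizations of $X^b + X^c$ by a case analysis. To our knowledge, no other proof has appeared, as the later rank-one counterexamples restrict the coefficients. Those in \cite[Theorem~5.1]{GGP25} and \cite[Theorem~3.15]{BGHL26} are over $\ff_p$, while those in \cite[Theorems~1.2 and~1.3]{GKP26} are over specially chosen transcendental field extensions.

The purpose of this paper is to give a simpler proof, using the explicit monoid
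\[
	M = \Big\langle \frac1{2^n} \pm \frac1{3^n} : n \ge 2 \Big\rangle.
\]
The proof rests on one observation: in a sum of generators that does not exceed $\frac12$, the total of the terms $\pm 3^{-n}$ is determined by the value of the sum. Thus, up to $\frac12$, the elements of $M$ have a second additive coordinate, as if $M$ had rank two. This coordinate shows that the generators are atoms, and also that every divisor of $X^{1/2}-1$ has dyadic exponents. In any factorization of $X^{1/2}-1$ some factor vanishes at $X=1$. Having dyadic exponents, that factor is a multiple of some $X^{2t}-1 = (X^t-1)(X^t+1)$, and so it is reducible.

The closest earlier work is \cite[Section~5]{CG19}, to which we owe two ideas. The first is to split each power of $\frac12$ into two nearly equal atoms: the generators used there are $2^{-n} \pm 4^{-n}3^{-\ell_n}$ for a rapidly increasing sequence $(\ell_n)$. The second is to look for a polynomial all of whose divisors have dyadic exponents. The argument in \cite{CG19} is tied to $\ff_2$, since it uses the Frobenius map and the irreducibility of $X^{2 \cdot 3^k} + X^{3^k} + 1$ over that field. Here the second coordinate and evaluation at $1$ remove all dependence on the coefficients. Atomic monoids containing the nonnegative dyadic rationals go back to Grams~\cite{aG74}, and the repeated splitting of binomials $X^q-1$ is used in \cite[Proposition~3.1]{GKP26} to show that a chain condition fails. Finally, Lemma~\ref{lem:divisors} adapts the standard proof that, in a domain graded by an ordered group, the divisors of a nonzero homogeneous element are homogeneous.

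In Section~\ref{sec:background}, we fix our terminology. In Section~\ref{sec:construction}, we define the second coordinate and show that $M$ is atomic. In Section~\ref{sec:ascent}, we prove the Main Theorem, without appealing to any of the results cited above. We then show that $M$ has maximal common divisors, which extends \cite[Theorem~3.15]{BGHL26} from the fields $\ff_p$ to all integral domains.

\section{Background}
\label{sec:background}

\subsection{General Notation}

For a prime $p$, we write $\zz[\frac1p]$ for the ring of rationals whose denominators are powers of $p$. Note that $\zz[\frac12] \cap \zz[\frac13] = \zz$. Throughout the paper, $D$ stands for the set of nonnegative elements of $\zz[\frac12]$, that is, the nonnegative \emph{dyadic} rationals.

\subsection{Commutative Monoids}

A \emph{Puiseux monoid} is an additive submonoid of $\qq_{\ge 0}$, and $\langle A \rangle$ denotes the one generated by a set $A$. The difference group of a nonzero Puiseux monoid is a nonzero subgroup of $\qq$, so such a monoid is torsion-free of rank one. Its only unit is $0$. A nonzero element is an \emph{atom} if it is not the sum of two nonzero elements of the monoid, and the monoid is \emph{atomic} if its atoms generate it.

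\subsection{Monoid Algebras}

Let $R$ be an integral domain, and let $N$ be an additive submonoid of $\qq$. The \emph{support} of $g = \sum_q g_q X^q \in R[N]$ is the finite set $\supp g := \{q \in N : g_q \neq 0\}$. For $g \neq 0$, its largest and smallest elements are the \emph{degree} $\deg g$ and the \emph{order} $\ord g$. Looking at extreme terms, one sees that $R[N]$ is an integral domain and that
\begin{equation} \label{eq:deg and ord}
	\deg gh = \deg g + \deg h \quad \text{and} \quad \ord gh = \ord g + \ord h
\end{equation}
for all nonzero $g,h \in R[N]$. In particular, if $N$ is a Puiseux monoid, then no element of positive degree is a unit. Evaluation at $1$, given by $g(1) := \sum_q g_q$, is a ring homomorphism $R[N] \to R$.

\section{The Construction}
\label{sec:construction}

\subsection{The Monoid and Its Second Coordinate}

For the rest of the paper, set
\[
	M := \big\langle\, 2^{-n} + 3^{-n}, \ 2^{-n} - 3^{-n} : n \ge 2 \,\big\rangle.
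\]
For $n \ge 2$ we have $2^{n+1} < 3^n$ and $2^{-n} + 3^{-n} \le \frac14 + \frac19$, so the generators satisfy
\begin{equation} \label{eq:size}
	3^{-n} < 2^{-n} \pm 3^{-n} < \tfrac12.
\end{equation}
Hence $M$ is a nonzero Puiseux monoid. It contains $D$ because
\begin{equation} \label{eq:pair}
	(2^{-n} + 3^{-n}) + (2^{-n} - 3^{-n}) = 2^{-(n-1)}.
\end{equation}

\begin{lemma} \label{lem:coordinate}
Let $q \in M$ with $q \le \frac12$, and write $q = \sum_{i=1}^k (2^{-n_i} + \sigma_i 3^{-n_i})$, where $k \ge 0$, $n_i \ge 2$, and $\sigma_i = \pm 1$. Then the number
\[
	e(q) := \sum_{i=1}^k \sigma_i 3^{-n_i}
\]
depends only on $q$. Moreover, $e(u+v) = e(u) + e(v)$ for all $u,v \in M$ with $u+v \le \frac12$.
\end{lemma}

\begin{proof}
Let $e$ and $e'$ be the numbers obtained from two expressions of $q$. Both belong to $\zz[\frac13]$, while $q-e$ and $q-e'$ belong to $\zz[\frac12]$. Hence $e - e' \in \zz[\frac12] \cap \zz[\frac13] = \zz$. Since $q \le \frac12$, the first inequality in~\eqref{eq:size} gives $|e|, |e'| < \frac12$. Therefore $e = e'$. The last assertion follows by concatenating expressions of $u$ and $v$.
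\end{proof}

Note that $e(0) = 0$, and that $e(\frac12) = 0$ by~\eqref{eq:pair} with $n=2$.

\subsection{Atomicity of the Monoid}

\begin{prop} \label{prop:atomic}
Each of the defining generators of $M$ is an atom, and so $M$ is atomic.
\end{prop}

\begin{proof}
If a generator $2^{-n} + \sigma 3^{-n}$ is not an atom, then it is a sum $\sum_{i=1}^k (2^{-n_i} + \sigma_i 3^{-n_i})$ of $k \ge 2$ generators. As it is less than $\frac12$, Lemma~\ref{lem:coordinate} yields $\sigma 3^{-n} = \sum_i \sigma_i 3^{-n_i}$, and hence also $2^{-n} = \sum_i 2^{-n_i}$. Because $k \ge 2$, the latter equality forces $n_i > n$ for every $i$. The two equalities now give the contradiction
\[
	1 \le \sum_{i=1}^k 3^{n-n_i} < \sum_{i=1}^k 2^{n-n_i} = 1. \qedhere
\]
\end{proof}

\section{Ascent of Atomicity to Monoid Algebras}
\label{sec:ascent}

\subsection{Proof of the Main Theorem}

We first use the second coordinate to locate the divisors of $X^{1/2}-1$.

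\begin{lemma} \label{lem:divisors}
Let $R$ be an integral domain. If $gh = X^{1/2} - 1$ with $g,h \in R[M]$, then $\supp g \subseteq D$.
\end{lemma}

\begin{proof}
Write $g = \sum_u g_u X^u$ and $h = \sum_v h_v X^v$, where $u$ and $v$ range over the supports. For all such $u$ and $v$ we have $u + v \le \deg g + \deg h = \frac12$, so Lemma~\ref{lem:coordinate} gives $e(u+v) = e(u) + e(v)$. Introduce a new variable $Y$, and set
\[
	G := \sum_u g_u X^u Y^{e(u)} \quad \text{and} \quad H := \sum_v h_v X^v Y^{e(v)}.
\]
We regard $G$ and $H$ as polynomial expressions in $Y$ with exponents in $\qq$ and coefficients in the domain $R[M]$. Collecting the terms with the same value of $u+v$, we find that
\[
	GH = \sum_{u,v} g_u h_v X^{u+v} Y^{e(u+v)} = X^{1/2} Y^{e(1/2)} - Y^{e(0)} = X^{1/2} - 1.
\]
By~\eqref{eq:deg and ord}, it follows that $\deg_Y G + \deg_Y H = 0 = \ord_Y G + \ord_Y H$. Since the order never exceeds the degree, $\deg_Y G = \ord_Y G$, which means that $e$ is constant on $\supp g$. The constant terms of $g$ and $h$ multiply to $-1$, so $0 \in \supp g$. Thus, every $u \in \supp g$ satisfies $e(u) = e(0) = 0$, and so $u = u - e(u) \in D$.
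\end{proof}

We can now prove the theorem stated in the introduction.

\begin{main-theorem}
The monoid $M$ is atomic, torsion-free, and of rank one, and for every integral domain $R$ the monoid algebra $R[M]$ fails to be atomic.
\end{main-theorem}

\begin{proof}
Being a nonzero Puiseux monoid, $M$ is torsion-free of rank one, and it is atomic by Proposition~\ref{prop:atomic}. Suppose that the nonzero nonunit $X^{1/2} - 1$ is a product of irreducibles of $R[M]$. Since it vanishes at $1$ and $R$ is a domain, one of these irreducibles, say $g$, satisfies $g(1) = 0$. By Lemma~\ref{lem:divisors}, the finitely many exponents of $g$ lie in $D$, so they are all integer multiples of $2t$ for some positive $t \in D$. In other words, $g = P(X^{2t})$ for a nonzero polynomial $P \in R[T]$. As $P(1) = 0$, we can write $P = (T-1)Q$ with $0 \neq Q \in R[T]$. Then
\[
	g = (X^t - 1) \cdot \big( (X^t + 1)\, Q(X^{2t}) \big).
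\]
Both factors belong to $R[M]$ because $t \in D \subseteq M$, and both are nonunits because they have positive degree. This contradicts the irreducibility of $g$.
\end{proof}

\begin{remark}
The inclusion $D \subseteq M$ would not suffice without Lemma~\ref{lem:divisors}. Indeed, Grams' monoid is atomic and contains $D$, yet its monoid algebra over $\qq$ is atomic \cite[Theorem~1.1]{GKP26}.
\end{remark}

\subsection{Maximal Common Divisors and Irreducible Divisors}

The proof of the Main Theorem is complete. We close by recording two ways in which $M$ differs from the monoid of~\cite{GR23}.

For $c,q \in M$, we say that $c$ \emph{divides} $q$ if $q - c \in M$. A common divisor $c$ of a set $S \subseteq M$ is \emph{maximal} if $S - c := \{s - c : s \in S\}$ has no nonzero common divisor. The construction in~\cite{GR23} is built around a pair of elements without a maximal common divisor. The next proposition shows that the theorem does not require such a pair.

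\begin{prop} \label{prop:MCD}
Every nonempty finite subset of $M$ has a maximal common divisor.
\end{prop}

\begin{proof}
Call $n$ the index of the generators $2^{-n} \pm 3^{-n}$. Call a formal sum of generators \emph{reduced} if it never uses both generators of the same index, and it uses each generator of index at least $3$ at most twice. By~\eqref{eq:pair} and the identity
\[
	3(2^{-n} \pm 3^{-n}) = 2^{-n} + \big(2^{-(n-1)} \pm 3^{-(n-1)}\big) \qquad (n \ge 3),
\]
a sum that is not reduced equals a positive element of $D$ plus a shorter sum. Hence each element of $M$ is an element of $D$ plus a (possibly empty) reduced sum.

Fix $q \in M$, and consider a reduced sum whose value $r$ satisfies $q - r \in D$. If its largest index $n$ is at least $3$, then $r$ has $3$-adic valuation $-n$, and therefore so does $q$. Thus, the indices are bounded in terms of $q$. As $r \le q$, there are only finitely many such sums. If $r_0$ is the least of their values, then by the previous paragraph $m(q) := q - r_0$ is the largest element of $D$ that divides $q$.

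Now let $S$ be a nonempty finite subset of $M$, and choose $s \in S$ minimizing $m := m(s)$. Since $m(q) - m \in D$ for all $q \in S$, the element $m$ is a common divisor of $S$. No positive element of $D$ divides $s - m$, so every expression of $s-m$ as a sum of generators is reduced. Hence $s-m$ has finitely many such expressions, and so finitely many divisors. Therefore $S - m$ has a common divisor $c$ that is largest in the usual order, and $m + c$ is a maximal common divisor of $S$.
\end{proof}

Over any field, the monoid algebra constructed in~\cite{GR23} is \emph{Furstenberg}, meaning that each nonzero nonunit has an irreducible divisor. For $M$, even this weakening of atomicity can fail.

\begin{example}
Let $F$ be an algebraically closed field, and let $g$ be a nonunit divisor of $X^{1/2} - 1$ in $F[M]$. By Lemma~\ref{lem:divisors}, we can write $g = P(X^{2t})$ for some positive $t \in D$ and some nonconstant $P \in F[T]$. Choose $\alpha \in F$ with $P(\alpha^2) = 0$. Then $(X^t - \alpha)(X^t + \alpha)$ divides $g$, so $g$ is reducible. Hence $X^{1/2} - 1$ has no irreducible divisor in $F[M]$.
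\end{example}

\end{document}
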